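\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{externalinput}[theorem]{External input}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
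\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\title{Multiplicative Irrationality Bounds for Products of Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{degree of irrationality} of a variety is the least degree of a dominant rational map to a projective space of the same dimension. For a product of smooth hypersurfaces of degrees $d_1,\dots,d_n$, linear projections bound it above by $\prod_j(d_j-1)$. The standard positivity argument gives a lower bound that is only linear in the degrees.

We prove that the degree of irrationality of such a product is at least $c\,d_1\cdots d_n$, where $c>0$ is explicit and depends only on the dimensions. The number of factors, their dimensions and their degrees are arbitrary, and no genericity is assumed. The same bound holds for the gonality of any covering family of curves that is nonconstant in every factor, and for smooth divisors in arbitrary smooth ambient varieties. It follows that the $n$-th symmetric product of every smooth hypersurface of degree $d$ has degree of irrationality of order $d^n$.
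The proof treats the generic fibre of a pencil as one closed point and isolates it by log canonical centres. A centre satisfying Hall's condition has large degree, by induction on the gonality bound itself. A centre violating it can be cut by the equations of the hypersurfaces, with coefficients less than one.
\end{abstract}

\section{Introduction}\label{sec:intro}

The degree of irrationality $\irr(X)$ of a complex projective variety $X$ is the least degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$. It equals one exactly when $X$ is rational, and for a curve it is the gonality. For hypersurfaces it is well understood. Bastianelli, De~Poi, Ein, Lazarsfeld and Ullery~\cite{BDELU17} proved that a smooth hypersurface of dimension $m$ and degree $d\ge m+2$ is not covered by curves of gonality less than $d-m$. They also proved that a very general one of degree $d\ge2m+1$ has degree of irrationality $d-1$.

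Much less is known for varieties built from several hypersurfaces. The obvious maps have degrees that multiply. The obvious lower bounds count the points that the canonical system separates, and this number grows only linearly with the degrees. For complete intersections the gap was posed as a problem in~\cite{BDELU17}. For products it appears in the inequality
\[
\irr(X_1\times\dots\times X_n)\le\irr(X_1)\cdots\irr(X_n),
\]
which is expected to be an equality, or close to one, when the factors are far from rational. It can be strict: every product of two elliptic curves has degree of irrationality three~\cite{Lee26}.

\subsection{What is known, and the challenge}\label{subsec:known}

Multiplicative bounds are known for complete intersections of ample divisors. Lazarsfeld~\cite{Laz97} proved one for smooth complete intersection curves. After work of Stapleton~\cite{Sta17} and Chen~\cite{Che21}, Chen, Church and Zhao~\cite{CCZ24} proved one for general complete intersections of large multidegree in every dimension. A product of hypersurfaces is a complete intersection in a product of projective spaces, but the divisors that cut it out are not ample, so these results do not apply to it.

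For products, Chen and Martin~\cite{CM23} showed that the degree of irrationality of a product of two curves is the product of the gonalities, under a genericity hypothesis and when the genera are large compared with the gonalities. Symmetric squares of curves were studied by Bastianelli~\cite{Bas12} and by Izadi, Martin and Zhang~\cite{IMZ26}. Lazarsfeld and Martin~\cite{LM23} and Hiault~\cite{Hia26} bounded the gonality of curves on correspondences between two hypersurfaces. We know of no multiplicative lower bound in the literature for a product of three or more hypersurfaces, or of two hypersurfaces of dimension at least two.

The difficulty is that the product really is covered by curves of small gonality, namely the curves inside one factor. Its canonical system therefore fails to separate $d_j$ collinear points in the $j$-th direction. A multiplicative bound cannot come from separating all small sets. One has to show that a set which is not separated has many points in a fibre of some coordinate projection.

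\subsection{The central question and the main result}\label{subsec:main}

\begin{question}[multiplicativity for products]\label{q:main}
Is there a constant $c>0$, depending only on the dimensions, such that all smooth hypersurfaces $X_1,\dots,X_n$ of degrees $d_1,\dots,d_n$ satisfy $\irr(X_1\times\dots\times X_n)\ge c\,d_1\cdots d_n$?
\end{question}

We answer this affirmatively, in the following more general setting. For $1\le j\le n$, let $M_j$ be a smooth complex projective variety of dimension at least two, let $H_j$ be a very ample divisor on it, and let $d_j\ge1$ be an integer. Let $X_j\subset M_j$ be a smooth divisor such that $X_j-d_jH_j$ is nef. The main example is a smooth hypersurface of degree $d_j$ in a projective space. Put
\begin{equation}\label{eq:setting}
Y:=X_1\times\dots\times X_n,\qquad N:=\sum_j\dim M_j,\qquad \Lambda:=(2N^3)^N .
\end{equation}
For $I\subseteq[n]:=\{1,\dots,n\}$ we write $Y_I:=\prod_{j\in I}X_j$ and $d_I:=\prod_{j\in I}d_j$. The gonality of a singular curve means that of its normalisation.

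\begin{mainthm}[multiplicative gonality bound]\label{thm:A}
Suppose that a family of irreducible curves covers a dense subset of $Y$, and that its general member has nonconstant projection to every $X_j$. Then the general member has gonality at least
\[
\Lambda^{-(2n-1)}\,d_1\cdots d_n .
\]
\end{mainthm}

\begin{maincor}[answer to Question~\ref{q:main}]\label{cor:B}
Put $c:=\Lambda^{-(2n-1)}$. Every variety that dominates $Y$ has degree of irrationality at least $c\,d_1\cdots d_n$. In particular, for smooth hypersurfaces of degrees $d_j\ge2$ in projective spaces,
\[
c\,d_1\cdots d_n\ \le\ \irr(X_1\times\dots\times X_n)\ \le\ (d_1-1)\cdots(d_n-1).
\]
If all the $X_j$ equal one such hypersurface $X$, of degree $d$, then
\[
\frac{c}{n!}\,d^n\ \le\ \irr(\Sym^nX)\ \le\ (d-1)^n .
\]
\end{maincor}

A curve through two general points of $Y$ is nonconstant in every factor. Theorem~\ref{thm:A} therefore also bounds below the $p$-connecting gonality of $Y$, in the sense of~\cite{CLM26}, for every $p\ge2$.

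The proof gives a structure theorem for the finite sets that the canonical system does not separate.

\begin{mainthm}[heavy fibres]\label{thm:C}
Let $T$ be a variety and let $W\subseteq Y\times T$ be an irreducible subvariety that dominates $Y$ and is generically finite and dominant over $T$. Suppose that the general fibre $Z\subset Y$ of $W\to T$ fails to impose independent conditions on $H^0(Y,K_Y)$. Then there is a nonempty $I\subseteq[n]$ such that every nonempty fibre of $Z\to Y_{[n]\setminus I}$ has at least $\Lambda^{-2|I|}d_I$ points.
\end{mainthm}

\paragraph{Scope.}
These results determine the order of growth of the degree of irrationality, but not its leading coefficient. The constant $c$ is very small, so the bound has content only for large degrees. We do not prove that the degree of irrationality is equal, or asymptotic, to $\prod_j(d_j-1)$, and Remark~\ref{rem:constant} describes an obstacle. We also do not determine the degree of irrationality of a product of very general curves of large genus.

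\subsection{Technical overview}\label{subsec:overview}

Let $M:=\prod_jM_j$, let $\Pi_j\subset M$ be the preimage of $X_j$, and put $A:=\sum_j\Pi_j$. Then $A$ is ample, $Y=\bigcap_j\Pi_j$ and $K_Y=(K_M+A)|_Y$.

\emph{One closed point.} A pencil of degree $\delta$ on the curves of a covering family has a generic fibre. We regard it as a single closed point $z$ of degree $\delta$ on $Y_F$, where $F$ is a function field. Mumford's trace argument~\cite{Mum68}, in the form used in~\cite{BDELU17}, shows that $z$ fails to impose independent conditions on $K_Y$. Working over $F$ ensures that each construction treats the $\delta$ geometric points alike.

\emph{Cutting centres.} We try to separate these points by the method of Angehrn and Siu~\cite{AS95} and Helmke~\cite{Hel97}. That is, we construct a $\Q$-divisor $\Delta$ on $M_F$, with $A-\Delta$ ample, whose minimal log canonical centre $V$ at $z$ shrinks step by step to $z$. If the degree of $V$ is large compared with $\delta$, then a small multiple of $A$ cuts $V$ down. The reduction of gonality bounds to degree bounds by this method is the strategy of~\cite{Sta17,Che21,CCZ24}. In the present setting the degree bounds are not available beforehand, and some centres do have small degree.

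\emph{Hall's condition.} Sort the directions into those in which $V$ is constant, the other directions with $V\subseteq\Pi_j$, and the rest. Suppose that every set $S$ of directions of the last kind satisfies Hall's condition $\dim p_S(V)\ge|S|$. Then each of these directions contributes a factor $d_j$ to the degree of $V$. The first two kinds of directions contribute gonalities of families on partial products, which are known by induction. So $V$ has large degree. Gonality plays a similar part in the work of Ding and Hsieh on tensor codes~\cite{DH26}, where it controls the divisors of low degree that carry a linear relation on a product of three curves.

\emph{Cutting with the cylinders.} If Hall's condition fails for $S$, then the $|S|$ divisors $\Pi_j$ depend on fewer than $|S|$ parameters along $V$. They therefore cut $V$ down with a coefficient at most $1-1/|S|$. Each $\Pi_j$ has to be used at most once, so $A-\Delta$ stays ample. This alternative is what removes the need for a genericity hypothesis.

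\subsection{Status of the argument and external inputs}\label{subsec:inputs}

Besides Serre vanishing, resolution of singularities and basic intersection theory, we use four published results or groups of results.
\begin{enumerate}[label=(E\arabic*),leftmargin=2.8em,itemsep=1pt]
\item The trace of a holomorphic form under a dominant generically finite morphism of smooth projective varieties is holomorphic~\cite{Mum68}.
\item Rado's theorem~\cite{Rad42}: subsets $E_1,\dots,E_r$ of a finite-dimensional vector space have linearly independent representatives $e_i\in E_i$ if the union of any $q$ of them spans a space of dimension at least $q$.
\item The existence of minimal log canonical centres and the bound on their multiplicities (External Input~\ref{ext:centres}).
\item Semicontinuity, Bertini's theorem and Nadel vanishing for multiplier ideals (External Input~\ref{ext:multiplier}).
\end{enumerate}

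\paragraph{Conventions.}
Varieties are integral, but over a nonclosed field they need not be geometrically integral. Intersection numbers on an $F$-variety are degrees over $F$. We write $p_j$ and $p_S$ for the projections of $M$ to $M_j$ and to $\prod_{j\in S}M_j$, and we omit pullback symbols for the $H_j$. Each $X_j$ is ample, hence irreducible, and $N\ge2n$. The constant $\Lambda$ increases with $N$, so a result proved for all products holds for each partial product $Y_I$ with the same $\Lambda$. An empty product of integers is $1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Fixed in\\
\midrule
$\Pi_j$, $A$ & the cylinder over $X_j$; the sum of the cylinders & \S\ref{subsec:overview}\\
$\gamma_I$ & least degree of an $I$-pencil & Def.~\ref{def:pencil}\\
$z$, $\delta$ & a generic closed point of $Y_F$; its degree & Def.~\ref{def:generic}\\
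$L$, $L_I$ & residue fields of $z$ and of $p_I(z)$ & Def.~\ref{def:generic}\\
$I_0,I_1,I_2$ & the three kinds of directions of a subvariety & Def.~\ref{def:type}\\
$\Delta$, $V(\Delta)$ & a boundary; its minimal centre at $z$ & \S\ref{subsec:boundaries}\\
\bottomrule
\end{tabular}
\caption{Recurring notation.}
\end{table}

\paragraph{Organisation.}
Section~\ref{sec:pencils} restates the problem in terms of function fields and derives the trace relation. Section~\ref{sec:degrees} bounds the degree of a subvariety that satisfies Hall's condition. Section~\ref{sec:cuts} constructs the two cuts. Section~\ref{sec:localisation} combines them, and Section~\ref{sec:proof} deduces the main results.

\section{Pencils, generic points and traces}\label{sec:pencils}

This section introduces the invariant on which the induction runs and the linear relation that a pencil produces.

\subsection{Pencils on covering families}

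\begin{definition}[Pencils]\label{def:pencil}
Let $I\subseteq[n]$ be nonempty. An \emph{$I$-pencil} is a triple $(L,k,t)$ with the following properties:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $L$ is a finitely generated extension of $\C(Y_I)$, and $k$ is a subfield of $L$ containing $\C$;
\item $t\in L$ is transcendental over $k$, and $L$ is finite over $k(t)$;
\item for each $j\in I$, the field $\C(X_j)$ contains an element transcendental over $k$.
\end{enumerate}
Its \emph{degree} is $[L:k(t)]$. Let $\gamma_I$ be the least degree of an $I$-pencil, and put $\gamma_\varnothing:=1$.
\end{definition}

A family as in Theorem~\ref{thm:A}, whose general member has gonality $\delta$, gives an $[n]$-pencil of degree $\delta$. Indeed, after a generically finite base change, the normalised curves carry a map of degree $\delta$ to $\PP^1$ that is defined over the base. Take for $L$ and $k$ the function fields of the total space and of the base, and for $t$ this map. Theorem~\ref{thm:A} will thus follow from a lower bound for $\gamma_{[n]}$.

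The next lemma shows that $I$-pencils exist, and that $\gamma_I$ also bounds the degrees of maps to affine spaces of higher dimension.

\begin{lemma}[From a transcendence basis to a pencil]\label{lem:basis}
Let $L$ be a finitely generated extension of $\C(Y_I)$, let $\C\subseteq k_0\subseteq L$ be a subfield, and let $t_1,\dots,t_s$ be a transcendence basis of $L$ over $k_0$. Suppose that for each $j\in I$ some $h_j\in\C(X_j)$ is transcendental over $k_0$. Then $[L:k_0(t_1,\dots,t_s)]\ge\gamma_I$.
\end{lemma}

\begin{proof}
We may assume $I\ne\varnothing$. Let $\partial_1,\dots,\partial_s$ be the $k_0$-derivations of $L$ dual to $dt_1,\dots,dt_s$. In characteristic zero each $dh_j\in\Omega_{L/k_0}$ is nonzero. Hence a general complex linear combination $\partial$ of the $\partial_i$ satisfies $\partial h_j\ne0$ for all $j\in I$. After a $\C$-linear change of the $t_i$ we may assume $\partial=\partial_1$. This derivation annihilates every element algebraic over $k:=k_0(t_2,\dots,t_s)$. So each $h_j$ is transcendental over $k$, and $(L,k,t_1)$ is an $I$-pencil.
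\end{proof}

\subsection{The trace relation}

\begin{definition}[Generic and dependent points]\label{def:generic}
Let $F$ be a finitely generated extension of $\C$. A closed point $z\in Y_F$ is \emph{generic} if it maps to the generic point of $Y$. Its residue field is then a compositum $L=F\cdot\C(Y)$, and its degree is $\delta:=[L:F]$. The point $p_I(z)$ has residue field $L_I:=F\cdot\C(Y_I)\subseteq L$. We call $z$ \emph{dependent} if the evaluation map
\[
H^0(Y,K_Y)\otimes_\C F\longrightarrow K_Y\otimes L
\]
is not surjective. Equivalently, the $\delta$ geometric points over $z$ fail to impose independent conditions on $H^0(Y,K_Y)$.
\end{definition}

\begin{lemma}[The generic fibre of a pencil]\label{lem:trace}
Let $(L,k,t)$ be an $[n]$-pencil of degree $\gamma_{[n]}$, and put $F:=k(t)$. Then $L$ is the residue field of a generic closed point $z\in Y_F$. This point is dependent, and $[L_I:F]\ge\gamma_I$ for every $I\subseteq[n]$.
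\end{lemma}

\begin{proof}
For nonempty $I$ the triple $(F\cdot\C(Y_I),k,t)$ is an $I$-pencil. This gives the last assertion. For $I=[n]$ it gives $L=F\cdot\C(Y)$, by minimality, and so the inclusion $\C(Y)\subseteq L$ defines the point $z$.

Let $m:=\dim Y$, and let $\partial$ be the $k$-derivation of $L$ with $\partial t=1$. Choose a transcendence basis $y_1,\dots,y_m$ of $\C(Y)$ over $\C$ with $y_1$ transcendental over $k$, so that $\partial y_1\ne0$. Put $\omega_0:=dy_1\wedge\dots\wedge dy_m$. The $dy_i$ are linearly independent in $\Omega_{L/\C}$, so the contraction $\iota_\partial\omega_0$ is a nonzero element of
\[
\Omega^{m-1}_{L/\C}=L\otimes_F\Omega^{m-1}_{F/\C}.
\]
Let $a\in L$ be a nonzero coordinate of $\iota_\partial\omega_0$ with respect to an $F$-basis of $\Omega^{m-1}_{F/\C}$.

Let $B$ be a smooth projective model of $k$. Choose a smooth projective model of $L$ that maps regularly to $Y$ and to $B\times\PP^1$. For $\omega\in H^0(Y,K_Y)$, the trace of the pullback of $\omega$ is a holomorphic $m$-form on $B\times\PP^1$, by (E1). Such a form is pulled back from $B$, so its contraction with $\partial$ vanishes. On rational forms the trace is $\Tr_{L/F}\otimes\mathrm{id}$, which commutes with this contraction. Taking the chosen coordinate gives
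\begin{equation}\label{eq:trace}
\Tr_{L/F}\bigl(a\cdot\omega/\omega_0\bigr)=0\qquad\text{for all }\omega\in H^0(Y,K_Y).
\end{equation}
Since $a\ne0$ and the trace form is nondegenerate, the functions $\omega/\omega_0$ do not span $L$ over $F$.
\end{proof}

\section{Degrees of subvarieties through a generic point}\label{sec:degrees}

Throughout Sections~\ref{sec:degrees}--\ref{sec:localisation} we fix a finitely generated extension $F$ of $\C$ and a generic closed point $z\in Y_F$ of degree $\delta$. This section bounds from below the degree of a subvariety of $M_F$ through $z$.

\begin{definition}[Type and Hall's condition]\label{def:type}
Let $V\subseteq M_F$ be a closed subvariety containing $z$. Its \emph{type} is the partition $[n]=I_0\sqcup I_1\sqcup I_2$ given by
\[
I_0:=\{j:\dim p_j(V)=0\},\qquad I_1:=\{j\notin I_0:V\subseteq\Pi_j\},\qquad I_2:=\{j:V\not\subseteq\Pi_j\}.
\]
This is a partition, because $z\in\Pi_j$ forces $V\subseteq\Pi_j$ for $j\in I_0$. We say that $V$ satisfies \emph{Hall's condition} if $\dim p_S(V)\ge|S|$ for all $S\subseteq I_2$.
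\end{definition}

For $I\subseteq[n]$ put
\begin{equation}\label{eq:w}
w(I):=\begin{cases}d_I,&I\ne\varnothing,\\ \min_jd_j,&I=\varnothing.\end{cases}
\end{equation}
In both cases $w(I)\ge d_I$.

\begin{proposition}[Degree bound]\label{prop:degree}
Let $V\ni z$ have dimension $s\ge1$ and type $(I_0,I_1,I_2)$, and suppose that it satisfies Hall's condition. Then $I_0\ne[n]$ and
\begin{equation}\label{eq:degree}
A^s\cdot V\ \ge\ [L_{I_0}:F]\;\gamma_{I_1}\;w(I_2).
\end{equation}
\end{proposition}

\begin{proof}
We have $I_0\ne[n]$ because $s\ge1$.

\emph{Step 1: a map to $(\PP^1)^s$.} Let $F(V)$ be the function field of $V$. Let $E_j\subseteq\Omega_{F(V)/F}$ be the set of differentials of the functions $\sigma/\sigma'$, where $\sigma,\sigma'$ are sections of $H_j$ and $\sigma'|_V\ne0$. Since the $H_j$ are very ample and the characteristic is zero, $\bigcup_{j\in S}E_j$ spans a space of dimension $\dim p_S(V)$. By Hall's condition and (E2), the sets $E_j$ with $j\in I_2$ have linearly independent representatives. Complete these to a basis by further elements of $\bigcup_jE_j$. We obtain a transcendence basis $t_1,\dots,t_s$ of $F(V)$ over $F$ in which $t_i$ is a ratio of sections of some $H_{j(i)}$. Every element of $I_2$ occurs among the indices $j(i)$. As $s\ge1$, this gives
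\[
d_{j(1)}\cdots d_{j(s)}\ge w(I_2).
\]

\emph{Step 2: its degree.} Pass to a resolution of $V$ on which all $t_i$ are morphisms to $\PP^1$. There $H_{j(i)}$ is linearly equivalent to the nef class $t_i^*\OO(1)$ plus an effective divisor. Replacing the factors one at a time gives
\[
H_{j(1)}\cdots H_{j(s)}\cdot V\ge[F(V):F(t_1,\dots,t_s)].
\]
Each $A-d_jH_j$ is nef. Therefore
\begin{equation}\label{eq:bezout}
A^s\cdot V\ \ge\ w(I_2)\,[F(V):F(t_1,\dots,t_s)].
\end{equation}

\emph{Step 3: the directions in $I_0$ and $I_1$.} The image $p_{I_0}(V)$ is the closed point $p_{I_0}(z)$. So $F(V)$ contains the finite extension $k_0:=L_{I_0}$ of $F$, and
\[
[F(V):F(t_1,\dots,t_s)]=[k_0:F]\cdot[F(V):k_0(t_1,\dots,t_s)].
\]
The variety $V$ maps to $Y_{I_1}$, because it lies in $\Pi_j$ for $j\in I_1$. Its point $z$ maps to the generic point of $Y_{I_1}$, and hence so does its generic point. Thus $\C(Y_{I_1})\subseteq F(V)$. For $j\in I_1$, the compositum $F\cdot\C(X_j)$ in $F(V)$ is the function field of $p_j(V)$, which has positive dimension. So $\C(X_j)$ is not algebraic over $k_0$. Lemma~\ref{lem:basis} gives $[F(V):k_0(t_1,\dots,t_s)]\ge\gamma_{I_1}$, and \eqref{eq:degree} follows from \eqref{eq:bezout}.
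\end{proof}

\section{Log canonical centres and two cuts}\label{sec:cuts}

This section gives two ways of shrinking a log canonical centre through $z$. The first applies to a centre of large degree, and the second to a centre that violates Hall's condition.

\subsection{Boundaries over a nonclosed field}\label{subsec:boundaries}

Let $U$ be a smooth variety over an algebraically closed field of characteristic zero, and let $\Delta$ be an effective $\Q$-divisor on $U$. The log discrepancy of a prime divisor $E$ on a smooth model $U'\to U$ is $1+\ord_EK_{U'/U}-\ord_E\Delta$. We call $\Delta$ \emph{lc} (respectively \emph{klt}) at $x$ if this number is nonnegative (respectively positive) for every $E$ whose centre contains $x$. If $\Delta$ is lc at $x$, an \emph{lc centre through $x$} is the centre of such an $E$ with log discrepancy zero. We also count $U$ itself as an lc centre. For an effective divisor $G$ through $x$, the threshold $\lct_x(\Delta;G)$ is the largest $\tau$ such that $\Delta+\tau G$ is lc at $x$. It is a rational number.

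\begin{externalinput}[Minimal centres]\label{ext:centres}
Let $\Delta$ be lc at a closed point $x$. There is an lc centre through $x$ that is contained in all the others~\textup{\cite[Proposition~1.5]{Kaw97}}. Its multiplicity at $x$ is at most $2^{\dim U}$~\textup{\cite[Theorem~4.3]{Hel97}}.
\end{externalinput}

\begin{externalinput}[Multiplier ideals]\label{ext:multiplier}
Let $\JJ(\Delta)$ be the multiplier ideal of $\Delta$. Its zero set is the locus where $\Delta$ is not klt.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Let $C$ be a smooth curve with a point $0$, let $c\mapsto x_c$ be a morphism $C\to U$, and let $(\Delta_c)_{c\in C}$ be the fibres of an effective $\Q$-divisor on $U\times C$ whose support contains no fibre. If $\Delta_c$ is not klt at $x_c$ for all $c\ne0$, then $\Delta_0$ is not klt at $x_0$~\textup{\cite[Corollary~9.5.39]{Laz04}}.
\item If $G$ is a general member of a base point free linear system and $0\le\tau<1$, then $\JJ(\Delta+\tau G)=\JJ(\Delta)$~\textup{\cite[Example~9.2.29]{Laz04}}.
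\item If $U$ is projective, $D$ is an integral divisor and $D-\Delta$ is ample, then $H^1(U,\OO(K_U+D)\otimes\JJ(\Delta))=0$~\textup{\cite[Theorem~9.4.8]{Laz04}}.
\end{enumerate}
\end{externalinput}

We apply these results to $\overline M:=M_{\overline F}$. The field $\overline F$ is abstractly isomorphic to $\C$, so statements made over $\C$ apply. Fix a geometric point $x$ over $z$.

A \emph{boundary} is an effective $\Q$-divisor $\Delta$ on $M_F$ whose base change is lc at $x$. By Galois invariance it is then lc at every geometric point over $z$. Let $V_x$ be its minimal lc centre through $x$, and let $V(\Delta)\subseteq M_F$ be the image of $V_x$. The base change of $V(\Delta)$ is the union of the Galois conjugates of $V_x$. A conjugate that passes through $x$ is an lc centre through $x$ of the same dimension as $V_x$, and so equals $V_x$. Hence $V(\Delta)_{\overline F}$ coincides with $V_x$ near $x$. In particular $V(\Delta)$ has multiplicity at most $2^N$ at $z$. A divisor defined over $F$ contains $V_x$ if and only if it contains $V(\Delta)$.

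\begin{lemma}[Passing to a smaller centre]\label{lem:smaller}
Let $\Delta$ be a boundary, and let $G$ be an effective divisor on $M_F$ that contains $z$ but not $V(\Delta)$. Put $\tau:=\lct_x(\Delta;G)$. Then $\Delta+\tau G$ is a boundary, and $V(\Delta+\tau G)\subseteq V(\Delta)\cap\Supp G$.
\end{lemma}

\begin{proof}
Since $G$ does not contain $V_x$, this subvariety remains an lc centre of $\Delta+\tau G$. On a log resolution of $\Delta+G$, the threshold is computed by a divisor $E$ with $\ord_EG>0$ whose centre contains $x$. That centre is an lc centre of $\Delta+\tau G$ contained in $\Supp G$. The minimal centre lies in both.
\end{proof}

\subsection{A threshold estimate}

Both cuts rest on one local estimate. Its proof uses the device of Angehrn and Siu~\cite{AS95}, which moves from a possibly singular point of the centre to a general point.

\begin{lemma}[Threshold estimate]\label{lem:threshold}
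Let $\Delta$ be lc at a closed point $x\in U$, and let $V$ be an lc centre through $x$. Let $h_1,\dots,h_r\in\mm_x\subset\OO_{U,x}$ be functions whose restrictions to $V$ generate a field of transcendence degree $\rho$ over the ground field. If $q\ge1$ and
\[
0\ne g\in(h_1,\dots,h_r)^q+\II_V,
\]
then $\lct_x(\Delta;\divi g)\le\rho/q$.
\end{lemma}

\begin{proof}
Shrink $U$ so that $\Delta$ is lc everywhere and $g=\sum_{|\alpha|=q}g_\alpha h^\alpha+g'$, where all the functions are regular and $g'$ vanishes on $V$. For $u\in V$ put
\[
g_u:=\sum_{|\alpha|=q}g_\alpha\,\bigl(h-h(u)\bigr)^\alpha+g'.
\]
Then $g_x=g$, and $g_u\ne0$ for $u$ near $x$. Fix a rational number $\lambda>\rho/q$.

Suppose first that $V\ne U$. Choose a log resolution $\pi:U'\to U$ of $\Delta$ carrying a divisor $E$ of log discrepancy zero with $\pi(E)=V$. Put
\[
b:=\ord_E\Delta=1+\ord_EK_{U'/U}.
\]
The morphism $h\circ\pi:E\to\mathbb A^r$ has an image of dimension $\rho$. By generic smoothness, over each $u$ in a dense open subset of $V$ there is a point $y\in E$ with two properties. First, $y$ lies on no other component of $\pi^*\Delta$ or $K_{U'/U}$. Second, the scheme-theoretic fibre of $h\circ\pi|_E$ through $y$ is smooth at $y$, of codimension $\rho$ in $E$.

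Choose part of a system of local parameters $\xi_0,\xi_1,\dots,\xi_\rho$ at $y$ such that $\xi_0$ defines $E$ and $(\xi_0,\dots,\xi_\rho)$ defines this fibre. Let $v$ be the monomial valuation with $v(\xi_0)=q$ and $v(\xi_1)=\dots=v(\xi_\rho)=1$. It is a multiple of a divisorial valuation, and its centre on $U$ contains $u$. Its log discrepancy with respect to the zero divisor on $U$ is $qb+\rho$, and $v(\Delta)=qb$. Moreover $v(h_i-h_i(u))\ge1$ for all $i$, and $v(g')\ge q$ because $\xi_0$ divides $\pi^*g'$. Thus $v(g_u)\ge q$.

For $0<\theta<1$, the log discrepancy of $v$ with respect to $\theta(\Delta+\lambda\divi g_u)$ is therefore at most
\[
(1-\theta)qb+\rho-\theta\lambda q .
\]
This is negative for a rational $\theta$ close to $1$, chosen independently of $u$. Hence $\theta(\Delta+\lambda\divi g_u)$ is not klt at $u$, for all general $u\in V$. If $V=U$, the same conclusion follows by taking $y=u$ outside $\Supp\Delta$ and omitting $\xi_0$.

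If $V=\{x\}$, then $u=x$ already. Otherwise choose a smooth curve mapping to $V$, with a point over $x$ and with all its other points general in the above sense, and apply External Input~\ref{ext:multiplier}(a). In either case $\theta(\Delta+\lambda\divi g)$ is not klt at $x$. Since $U$ is smooth and $\theta<1$, the divisor $\Delta+\lambda\divi g$ is not lc at $x$. Now let $\lambda$ decrease to $\rho/q$.
\end{proof}

\subsection{The two cuts}

\begin{lemma}[Cutting a centre of large degree]\label{lem:cheap}
Let $\Delta$ be a boundary, and suppose that $V:=V(\Delta)$ has dimension $s\ge1$ and $A^s\cdot V>\Lambda\delta$. Then there is a boundary $\Delta'$ with
\[
V(\Delta')\subsetneq V,\qquad \Delta'\sim_\Q\Delta+\alpha A,\qquad 0\le\alpha\le N^{-2}.
\]
\end{lemma}

\begin{proof}
Let $e\le2^N$ be the multiplicity of $V$ at $z$. As $\ell\to\infty$,
\begin{align*}
\dim_FH^0(V,\ell A)&=\frac{A^s\cdot V}{s!}\,\ell^s+O(\ell^{s-1}),\\
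\dim_F\OO_{V,z}/\mm_z^{N^3\ell}&=\frac{\delta\,e\,N^{3s}}{s!}\,\ell^s+O(\ell^{s-1}).
\end{align*}
We have $eN^{3s}\le\Lambda$. So for large $\ell$ some nonzero section of $\ell A$ on $V$ has its germ in $\mm_z^{N^3\ell}$. By Serre vanishing it extends to $M_F$. Let $G\in|\ell A|$ be the divisor of an extension. It contains $z$ but not $V$, and its local equation at $x$ lies in $\mm_x^{N^3\ell}+\II_{V_x}$.

Apply Lemma~\ref{lem:threshold} with local parameters at $x$ as the functions $h_i$, so that $\rho=s\le N$. It gives
\[
\tau:=\lct_x(\Delta;G)\le\frac{N}{N^3\ell}.
\]
By Lemma~\ref{lem:smaller} we may take $\Delta':=\Delta+\tau G$ and $\alpha:=\tau\ell$.
\end{proof}

\begin{lemma}[Cutting a centre that violates Hall's condition]\label{lem:cylinder}
Let $\Delta$ be a boundary, and suppose that $V:=V(\Delta)$ has type $(I_0,I_1,I_2)$ and violates Hall's condition. Then there are a nonempty $S'\subseteq I_2$ and a rational number $0\le\tau\le1-1/n$ such that
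\[
\Delta':=\Delta+\tau\sum_{j\in S'}\Pi_j
\]
is a boundary and $V(\Delta')\subseteq V\cap\bigcap_{j\in S'}\Pi_j$. In particular $V(\Delta')\subsetneq V$.
\end{lemma}

\begin{proof}
Choose $S\subseteq I_2$ with $\dim p_S(V)\le|S|-1$, and put $G:=\sum_{j\in S}\Pi_j$. This divisor contains $z$ but not $V$. For $j\in S$, let $h_j$ be a local equation of $\Pi_j$ at $x$ that is pulled back from the $j$-th factor. The restrictions of the $h_j$ to $V_x$ factor through $p_S$, so they generate a field of transcendence degree at most $|S|-1$. The local equation $\prod_{j\in S}h_j$ of $G$ lies in the $|S|$-th power of the ideal that the $h_j$ generate. Lemma~\ref{lem:threshold} gives
\[
\tau:=\lct_x(\Delta;G)\le\frac{|S|-1}{|S|}\le1-\frac1n .
\]

Put $V':=V(\Delta+\tau G)$ and $S':=\{j\in S:V'\subseteq\Pi_j\}$. By Lemma~\ref{lem:smaller}, $V'\subseteq V\cap\Supp G$, so $S'$ is nonempty. Define $\Delta'$ as in the statement. Then $\Delta'\le\Delta+\tau G$. Hence $\Delta'$ is a boundary, and each of its lc centres through $x$ is an lc centre of $\Delta+\tau G$. Conversely, the omitted cylinders do not contain $V'$, so the minimal centre of $\Delta+\tau G$ is still an lc centre of $\Delta'$. Therefore $V(\Delta')=V'$.
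\end{proof}

\section{Localisation of a relation}\label{sec:localisation}

We now show that the cutting process cannot reach a dependent point. It must therefore stop at a centre that satisfies Hall's condition and has small degree.

\begin{lemma}[A zero-dimensional centre gives independence]\label{lem:point}
If there is a boundary $\Delta$ with $V(\Delta)=\{z\}$ and $A-\Delta$ ample, then $z$ is not dependent.
\end{lemma}

\begin{proof}
Let $Z\subset\overline M$ be the set of geometric points over $z$. Let $E$ be a divisor with centre $x$ and log discrepancy zero for $\Delta$. Choose $\ell$ such that $\II_Z\otimes\OO(\ell A)$ is globally generated, and let $G$ be the divisor of a general section. For a small rational $\eta>0$ put
\[
\tau:=\eta\,\frac{\ord_E\Delta}{\ord_E\mm_x},\qquad \Delta^*:=(1-\eta)\Delta+\tau G .
\]
If $\eta$ is small enough, then $\tau<1$ and $A-\Delta^*$ is ample.

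We have $\ord_E\Delta^*\ge\ord_E\Delta$, so $\Delta^*$ is not klt at $x$. The Galois conjugates of $E$ show the same at the other points of $Z$. On the other hand, $(1-\eta)\Delta$ is klt near $Z$, and $G$ moves in a system without base points outside $Z$. By External Input~\ref{ext:multiplier}(b), $\Delta^*$ is klt in a punctured neighbourhood of $Z$. So each point of $Z$ is an isolated point of the zero scheme of $\JJ(\Delta^*)$.

By External Input~\ref{ext:multiplier}(c), the sections of $K_{\overline M}+A$ take arbitrary prescribed values on $Z$. These sections restrict to sections of the canonical bundle of $Y_{\overline F}$, by adjunction. Hence the evaluation map of Definition~\ref{def:generic} is surjective after base change to $\overline F$, and so it is surjective.
\end{proof}

\begin{proposition}[Localisation]\label{prop:localisation}
Let $z\in Y_F$ be a dependent generic closed point of degree $\delta$. Then there is a partition $[n]=I_0\sqcup I_1\sqcup I_2$ with $I_0\ne[n]$ such that
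\begin{equation}\label{eq:localisation}
\Lambda\,\delta\ \ge\ [L_{I_0}:F]\;\gamma_{I_1}\;w(I_2).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there is no such partition. Start from the boundary $\Delta=0$, whose centre is $M_F$. As long as $V:=V(\Delta)$ has dimension $s\ge1$, replace $\Delta$ by a new boundary, as follows.
\begin{itemize}[itemsep=1pt]
\item If $V$ satisfies Hall's condition, then $A^s\cdot V>\Lambda\delta$ by Proposition~\ref{prop:degree} and our assumption. Apply Lemma~\ref{lem:cheap}.
\item If $V$ violates Hall's condition, apply Lemma~\ref{lem:cylinder}.
\end{itemize}
Each step replaces the centre by a proper subvariety containing $z$. After at most $N$ steps we therefore have $V(\Delta)=\{z\}$.

The steps of the first kind add to $\Delta$ a class $\alpha A$ in total, with
\[
\alpha\le N\cdot N^{-2}\le\frac1{2n}.
\]
A step of the second kind adds a multiple of $\Pi_j$ only if the old centre is not contained in $\Pi_j$ and the new centre is. The centres decrease, so this happens at most once for each $j$. Hence
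\[
\Delta\sim_\Q\sum_{j=1}^n(\alpha+\beta_j)\Pi_j\qquad\text{with}\qquad 0\le\beta_j\le1-\frac1n .
\]
So $A-\Delta$ is $\Q$-linearly equivalent to a combination of the $\Pi_j$ with all coefficients at least $1/(2n)$. Since $X_j$ is ample on $M_j$, this combination is ample on $M$. Lemma~\ref{lem:point} now contradicts the dependence of $z$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The gonality bound}

\begin{theorem}[Degrees of pencils]\label{thm:gamma}
For every nonempty $I\subseteq[n]$ one has $\gamma_I\ge\Lambda^{-(2|I|-1)}d_I$.
\end{theorem}

\begin{proof}
We argue by induction on the number of factors. We may thus assume the bound for all nonempty proper subsets of $[n]$, and we prove it for $I=[n]$. Let $z$ be the dependent point of degree $\delta=\gamma_{[n]}$ given by Lemma~\ref{lem:trace}. That lemma and Proposition~\ref{prop:localisation} give a partition with $I_0\ne[n]$ and
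\begin{equation}\label{eq:recursion}
\Lambda\,\gamma_{[n]}\ \ge\ \gamma_{I_0}\,\gamma_{I_1}\,w(I_2).
\end{equation}

\emph{Case 1: $I_1=[n]$.} Here \eqref{eq:recursion} reads $\Lambda\gamma_{[n]}\ge\gamma_{[n]}\min_jd_j$. So $d_j\le\Lambda$ for some $j$. If $n=1$, then $\gamma_{[1]}\ge1\ge\Lambda^{-1}d_1$. If $n\ge2$, then Lemma~\ref{lem:trace} and the induction hypothesis give
\[
\gamma_{[n]}\ge\gamma_{[n]\setminus\{j\}}\ge\Lambda^{-(2n-3)}d_{[n]\setminus\{j\}}\ge\Lambda^{-(2n-2)}d_{[n]}.
\]

\emph{Case 2: $I_1\ne[n]$.} The induction hypothesis applies to whichever of $I_0$ and $I_1$ are nonempty, and $w(I_2)\ge d_{I_2}$. So \eqref{eq:recursion} gives $\gamma_{[n]}\ge\Lambda^{-\kappa}d_{[n]}$, where
\[
\kappa=\begin{cases}
1, & I_0=I_1=\varnothing,\\
2|I_0\cup I_1|\le2n-2, & \text{exactly one of $I_0,I_1$ is empty},\\
2|I_0|+2|I_1|-1\le2n-1, & \text{neither is empty}.
\end{cases}
\]
In all three cases $\kappa\le2n-1$.
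\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As explained after Definition~\ref{def:pencil}, the gonality of the general member is the degree of an $[n]$-pencil. Apply Theorem~\ref{thm:gamma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $Y'$ dominate $Y$. Apply Lemma~\ref{lem:basis} with $L=\C(Y')$, $k_0=\C$ and $I=[n]$. It shows that $\irr(Y')\ge\gamma_{[n]}$, and Theorem~\ref{thm:gamma} gives the first assertion.

Projection from a point of a smooth hypersurface of degree $d_j\ge2$ is a dominant map of degree $d_j-1$ to a projective space. The product of these maps gives the upper bound for $\irr(Y)$.

The quotient map $X^n\to\Sym^nX$ has degree $n!$, so $\irr(X^n)\le n!\,\irr(\Sym^nX)$. Finally, if $m=\dim X$, then projection from a point induces a map $\Sym^nX\dashrightarrow\Sym^n\PP^m$ of degree $(d-1)^n$, and $\Sym^n\PP^m$ is rational~\cite{Mat68}.
\end{proof}

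\subsection{Heavy fibres and traceless correspondences}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $F:=\C(T)$. The generic fibre of $W\to T$ is a dependent generic closed point of $Y_F$, with residue field $L=\C(W)$. Take the partition given by Proposition~\ref{prop:localisation}, and put $I:=I_1\cup I_2\ne\varnothing$. Divide \eqref{eq:localisation} by $\Lambda[L_{I_0}:F]$ and use Theorem~\ref{thm:gamma} if $I_1\ne\varnothing$. This gives
\begin{equation}\label{eq:heavy}
[L:L_{I_0}]\ \ge\ \Lambda^{-1}\gamma_{I_1}d_{I_2}\ \ge\ \Lambda^{-2|I|}d_I .
\end{equation}
For a general fibre $Z$, every nonempty fibre of $Z\to Y_{I_0}$ has exactly $[L:L_{I_0}]$ points.
\end{proof}

The same estimate applies to correspondences whose base is not uniruled, such as those considered in~\cite{LM23,IMZ26}.

\begin{corollary}[Traceless correspondences]\label{cor:traceless}
Let $W\to Y$ be dominant, and let $W\to T$ be dominant and generically finite of degree $\delta$. Suppose that for every nonempty $I\subseteq[n]$, the pullback to $W$ of each form in $H^0(Y_I,K_{Y_I})$ has trace zero on $T$. Then $\delta\ge\Lambda^{-2n}d_1\cdots d_n$.
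\end{corollary}

\begin{proof}
Put $F:=\C(T)$ and $L_I:=F\cdot\C(Y_I)\subseteq\C(W)$. For a form defined over $L_I$, the trace from $\C(W)$ to $F$ is a positive multiple of the trace from $L_I$ to $F$. So the latter trace vanishes on $H^0(Y_I,K_{Y_I})$. Taking a nonzero coordinate of a rational canonical form on $Y_I$, as in the proof of Lemma~\ref{lem:trace} but without the contraction, gives a relation of the form~\eqref{eq:trace}. Thus $L_I$ is the residue field of a dependent generic point of $(Y_I)_F$.

We claim that $[L_I:F]\ge\Lambda^{-2|I|}d_I$ for all $I$. This is trivial for $I=\varnothing$. Otherwise \eqref{eq:heavy}, applied to $Y_I$, gives a nonempty $I'\subseteq I$ with $[L_I:L_{I\setminus I'}]\ge\Lambda^{-2|I'|}d_{I'}$. The claim follows by induction on $|I|$, and the case $I=[n]$ is the corollary.
\end{proof}

\subsection{Boundaries of the result}

\begin{remark}[The hypotheses on the family]\label{rem:hypotheses}
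Neither hypothesis of Theorem~\ref{thm:A} can be dropped. Let $C$ be a smooth plane curve of degree $d$. The curves $C\times\{y\}$ cover $C\times C$, and the diagonal is nonconstant in both factors. All these curves have gonality at most $d-1$.
\end{remark}

\begin{remark}[Singularities]\label{rem:singular}
Smoothness of the $X_j$ is used to know that sections of $K_M+A$ restrict to holomorphic forms on a smooth model of $Y$. This remains true for normal divisors with canonical singularities. All the results therefore hold for such divisors, with the same proofs. Some restriction is needed, since an irreducible hypersurface of degree $d$ with a point of multiplicity $d-1$ is rational.
\end{remark}

\begin{remark}[The constant]\label{rem:constant}
Dependence of a finite set is too weak a property to force the leading coefficient $1$. Let $C_1,C_2$ be smooth plane curves of even degree $d$, and let $D_i$ be a general line section of $C_i$. In an affine coordinate on the line, $D_i$ is the zero set of a polynomial $f_i$ of degree $d$. The weights $1/f_i'$ on $D_i$ annihilate all polynomials of degree at most $d-2$. Choose $\chi_i:D_i\to\{\pm1\}$ taking each value $d/2$ times. Then the array
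\[
\frac{\chi_1(x)-\chi_2(y)}{f_1'(x)\,f_2'(y)},\qquad (x,y)\in D_1\times D_2,
\]
annihilates $H^0(K_{C_1})\otimes H^0(K_{C_2})$. Its support has $d^2/2$ points, and it meets each coordinate curve in at most $d/2$ points. A proof of an asymptotically sharp bound would have to show that sets of this kind are not the fibres of a pencil. We do not know whether $\irr(X_1\times\dots\times X_n)$ is asymptotic to $d_1\cdots d_n$ for all smooth hypersurfaces.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AS95} U.~Angehrn and Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem{Bas12} F.~Bastianelli, \emph{On symmetric products of curves}, Trans. Amer. Math. Soc. 364 (2012), 2493--2519.

\bibitem{BDELU17} F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld and B.~Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. 153 (2017), 2368--2393.

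\bibitem{Che21} N.~Chen, \emph{Multiplicative bounds for measures of irrationality on complete intersections}, preprint, 2021.

\bibitem{CCZ24} N.~Chen, B.~Church and J.~Zhao, \emph{Curves on complete intersections and measures of irrationality}, preprint, 2024.

\bibitem{CLM26} N.~Chen, R.~Lazarsfeld and F.~Moretti, \emph{Connecting families of curves}, arXiv:2609.20716.

\bibitem{CM23} N.~Chen and O.~Martin, \emph{Rational maps from products of curves to surfaces with $p_g=q=0$}, Math. Z. 304 (2023).

\bibitem{DH26} C.~Ding and M.-H.~Hsieh, \emph{Uniform three-fold product expansion of algebraic-geometry codes over a fixed field}, arXiv:2611.08172.

\bibitem{Hel97} S.~Helmke, \emph{On Fujita's conjecture}, Duke Math. J. 88 (1997), 201--216.

\bibitem{Hia26} R.~Hiault, \emph{Covering gonality of hypersurfaces in a product of projective spaces}, arXiv:2602.23966.

\bibitem{IMZ26} E.~Izadi, O.~Martin and J.~Zhang, \emph{On some birational invariants of symmetric squares of curves}, arXiv:2612.00298.

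\bibitem{Kaw97} Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997), 491--505.

\bibitem{Laz97} R.~Lazarsfeld, \emph{Lectures on linear series}, in: Complex Algebraic Geometry (Park City, 1993), Amer. Math. Soc., 1997, 161--219.

\bibitem{Laz04} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{LM23} R.~Lazarsfeld and O.~Martin, \emph{Measures of association between algebraic varieties}, Selecta Math. 29 (2023).

\bibitem{Lee26} Y.~Lee, \emph{Degree of irrationality of a product of two elliptic curves}, arXiv:2608.22178.

\bibitem{Mat68} A.~Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer. Math. Soc. 19 (1968), 764--765.

\bibitem{Mum68} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1968), 195--204.

\bibitem{Rad42} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

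\bibitem{Sta17} D.~Stapleton, \emph{The degree of irrationality of very general hypersurfaces in some homogeneous spaces}, Ph.D. thesis, Stony Brook University, 2017.

\end{thebibliography}

\end{document}
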